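\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[The rough Calder\'on commutator]{A short proof of the $L^p(\mathbb{R}^d)$ boundedness of the Calder\'on commutator with rough kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a Lipschitz function on $\R^d$, and let $\Omega$ be an integrable function on $S^{d-1}$ whose moments of order $k$ vanish. Chen, Hu and Tao showed that the Calder\'on commutator
$$T_{\Omega,a;k}f(x)={\rm p.\,v.}\int_{\R^d}\frac{\Omega(x-y)}{|x-y|^{d+k}}\big(a(x)-a(y)\big)^kf(y)\,dy$$
is bounded on $L^p(\R^d)$ for $\frac{2\beta}{2\beta-1}<p<2\beta$ when $\Omega$ satisfies the Grafakos--Stefanov condition of order $\beta>1$. We give a short proof which treats all $k$ and $p$ at once, by reducing the theorem to an elementary estimate for convolution operators. The same proof bounds the maximal truncated commutator.
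\end{abstract}
\maketitle

\section{Introduction}

Fix integers $d\geq2$ and $k\geq1$. Throughout, $\Omega\in L^1(S^{d-1})$ is extended to $\R^d\setminus\{0\}$ as a homogeneous function of degree zero, and
\begin{equation}\label{moment}
\int_{S^{d-1}}\Omega(\theta)\theta^{\gamma}\,d\theta=0\quad\text{for every multi-index $\gamma$ with $|\gamma|=k$}.
\end{equation}
Given a real or complex function $a$ with $\nabla a\in L^\infty(\R^d)$, put
$$T^{\varepsilon}_{\Omega,a;k}f(x)=\int_{|x-y|>\varepsilon}\frac{\Omega(x-y)}{|x-y|^{d+k}}\big(a(x)-a(y)\big)^kf(y)\,dy,\qquad f\in C_0^\infty(\R^d).$$
The Calder\'on commutator is $T_{\Omega,a;k}f=\lim_{\varepsilon\to0}T^\varepsilon_{\Omega,a;k}f$. For $k=1$, its boundedness on $L^p(\R^d)$, $1<p<\infty$, is due to Calder\'on \cite{cal} when $\Omega\in L\log L(S^{d-1})$, and to Pan, Wu and Yang \cite{pwy} when $\Omega\in H^1(S^{d-1})$. Hofmann \cite{hof} obtained weighted estimates for bounded $\Omega$, and Ding and Lai \cite{dl} obtained the weak type $(1,1)$ estimate for $\Omega\in L\log L(S^{d-1})$.

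We are concerned with the class $GS_\beta(S^{d-1})$ of integrable $\Omega$ such that
\begin{equation}\label{gs}
\sup_{\zeta\in S^{d-1}}\int_{S^{d-1}}|\Omega(\theta)|\log^{\beta}\Big(\frac1{|\theta\cdot\zeta|}\Big)d\theta<\infty.
\end{equation}
It comes from the work of Grafakos and Stefanov \cite{gs} on the operator $T_\Omega$ of convolution with ${\rm p.\,v.}\,\Omega(x)|x|^{-d}$, where $\Omega$ has integral zero. Fan, Guo and Pan \cite{fgp} showed that \eqref{gs} with $\beta>1$ makes $T_\Omega$ bounded on $L^p(\R^d)$ for $\frac{2\beta}{2\beta-1}<p<2\beta$. The optimal range for $T_\Omega$ in dimensions two and three is the subject of the recent preprints \cite{cfhr2,cfhr3}. Chen, Hu and Tao \cite[Theorem 1.4]{cht} carried the result of \cite{fgp} over to the commutator.

\begin{theorem}[Chen, Hu and Tao]\label{thm:cht}
Let $1<\beta<\infty$, let $\Omega\in GS_\beta(S^{d-1})$ satisfy \eqref{moment}, and let $\nabla a\in L^\infty(\R^d)$. If $\frac{2\beta}{2\beta-1}<p<2\beta$, then $T_{\Omega,a;k}$ is bounded on $L^p(\R^d)$.
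\end{theorem}

This note gives a simpler proof of Theorem \ref{thm:cht}, in the following stronger form.

\begin{theorem}\label{thm:main}
Under the hypotheses of Theorem \ref{thm:cht}, for every $f\in C_0^\infty(\R^d)$ the limit defining $T_{\Omega,a;k}f$ exists almost everywhere, and
$$\Big\|\sup_{\varepsilon>0}|T^\varepsilon_{\Omega,a;k}f|\Big\|_{L^p(\R^d)}\leq C\|\nabla a\|_{L^\infty(\R^d)}^k\|f\|_{L^p(\R^d)},$$
where $C$ depends only on $d$, $k$, $p$, $\beta$ and $\Omega$.
\end{theorem}

The proof in \cite{cht} has three stages. The first is a long $T(1)$ argument for the rough kernel, built on lemmas from \cite{hof}, which gives the case $p=2$. The second is a series of $L^2$ estimates for commutators of multipliers. The third is an approximation by operators satisfying H\"ormander's condition. Our proof has no separate $L^2$ theorem for $T_{\Omega,a;k}$ and no approximating operators, and one identity takes the place of the multiplier estimates.

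It rests on two observations. First, a suitable radial cutoff splits $\Omega(x)|x|^{-d-k}$ into pieces with as many vanishing moments as we wish, so that low and high frequencies can be treated together. Second, the commutators of a convolution operator with compactly supported kernel are averages of its conjugates by functions of modulus one. They therefore inherit its vector-valued $L^p$ bounds. With a compactly supported reproducing formula and the Leibniz rule, these observations separate $a$ from $\Omega$. What remains is a square function estimate without $\Omega$ (Lemma \ref{lem:square}) and a convolution estimate without $a$ (Lemma \ref{lem:conv}).

The individual devices are not new. The Leibniz rule for a product of three Littlewood--Paley factors is used in \cite[Theorem 3.4]{cht} for the approximation error in $L^2$, and by Y. Chen and Li \cite{cl} for $k=1$ and $\Omega\in L^q(S^{d-1})$, $q>1$. These are the arguments closest to ours. Lemma \ref{lem:conj} is a form of Bernstein's inequality, and expanding a function of $a(x)-a(y)$ in exponentials is familiar from Coifman, David and Meyer \cite{cdm}. A discrete $L^2$ version of Lemma \ref{lem:square}(i) is stated in \cite[Lemma 3.1]{cht}. We prove that lemma in full, by the induction of David and Journ\'e \cite{dj} and the square function argument of Coifman and Meyer \cite{cm} and Christ and Journ\'e \cite{cj}. Lemma \ref{lem:conv} follows Duoandikoetxea and Rubio de Francia \cite{dr} and \cite{gs,fgp}.

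We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$, $\Omega$, the exponents and orders involved, and fixed auxiliary functions. The norm of $L^p(\R^d)$ is $\|\cdot\|_p$, $p'$ is the conjugate exponent, $M$ is the Hardy--Littlewood maximal operator, and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. For a function $\nu$ on $\R^d$ we set $\nu_t(x)=t^{-d}\nu(x/t)$ and $\widetilde\nu(x)=\nu(-x)$. With $\HH=L^2((0,\infty),dt/t)$, the space $L^p(\HH)$ consists of the families $F=(F^t)_{t>0}$ of functions on $\R^d$ for which
$$\|F\|_{L^p(\HH)}=\Big\|\Big(\int_0^\infty|F^t|^2\frac{dt}t\Big)^{1/2}\Big\|_p<\infty.$$
After changing $a$ on a null set and dividing by a constant, we assume from now on that $|a(x)-a(y)|\le|x-y|$.

\section{Proof of Theorem \ref{thm:main}: reduction to convolution operators}

The function $\Omega$ plays no part in this section. We use two classical results.

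\begin{itemize}
\item[(A)] \emph{Carleson's inequality} \cite[Chapter II]{stein}. Let $\widehat{P_tf}(\xi)=e^{-t|\xi|}\widehat f(\xi)$. If a positive measure $m$ on $\R^d\times(0,\infty)$ satisfies $m(B\times(0,r))\lesssim|B|$ for every ball $B$ of radius $r$, then $\int|P_tf(x)|^2dm(x,t)\lesssim\|f\|_2^2$.

\item[(B)] \emph{The Calder\'on--Zygmund theorem} (\cite{rrt}, \cite[Chapter I]{stein}). Let $X$, $Y$ be separable Hilbert spaces and let $V:L^2(\R^d;X)\to L^2(\R^d;Y)$ be bounded. Suppose that $VF(x)=\int L(x,y)F(y)dy$ for compactly supported $F$ and almost every $x\notin{\rm supp}\,F$, where $\|L(x,y)\|\lesssim|x-y|^{-d}$ and
$$\|L(x+h,y)-L(x,y)\|+\|L(x,y+h)-L(x,y)\|\lesssim\frac{|h|}{|x-y|^{d+1}}$$
for $2|h|\le|x-y|$. Then, for $1<p<\infty$, the $L^p$ norms of $VF$ and of $\sup_{\varepsilon>0}\|\int_{|x-y|>\varepsilon}L(x,y)F(y)dy\|_Y$ are $\lesssim\|F\|_{L^p(\R^d;X)}$.
\end{itemize}

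For a compactly supported $\nu\in L^1(\R^d)$, an integer $n\geq0$ and $t>0$, define
$$U^n_t[\nu]f(x)=\int_{\R^d}\nu_t(x-y)\Big(\frac{a(x)-a(y)}t\Big)^nf(y)\,dy.$$
Let $N_p(\nu)$ be the norm of the operator $(F^t)_{t>0}\mapsto(\nu_t*F^t)_{t>0}$ on $L^p(\HH)$. This quantity does not involve $a$.

\begin{lemma}\label{lem:conj}
Let $\nu\in L^1(\R^d)$ be supported in $\{|x|\le R\}$, $n\geq0$ and $1<p<\infty$. Then
$$\big\|(U^n_t[\nu]F^t)_{t>0}\big\|_{L^p(\HH)}\lesssim R^nN_p(\nu)\|F\|_{L^p(\HH)}.$$
\end{lemma}

\begin{proof}
Identify $\mathbb C$ with $\R^2$, with real inner product $\lambda\cdot z$. Fourier inversion, applied to a function in $C_0^\infty(\R^2)$ that equals $z^n$ for $|z|\le1$, gives $g\in L^1(\R^2)$ such that $z^n=\int g(\lambda)e^{i\lambda\cdot z}d\lambda$ for $|z|\le1$. Where $\nu_t(x-y)\neq0$ we may take $z=(a(x)-a(y))/(Rt)$. Hence
$$U^n_t[\nu]F^t=R^n\int_{\R^2}g(\lambda)\,e^{i\lambda\cdot a/(Rt)}\Big(\nu_t*\big(e^{-i\lambda\cdot a/(Rt)}F^t\big)\Big)d\lambda.$$
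Multiplication by $e^{\pm i\lambda\cdot a(x)/(Rt)}$ is an isometry of $L^p(\HH)$, so the lemma follows from Minkowski's inequality.
\end{proof}

Let $\mathcal D_n$ be the linear span of the functions $\partial^\gamma\phi$ with $|\gamma|=n+1$ and $\phi\in C_0^\infty(B(0,1))$. Note that $\mathcal D_{n+1}\subset\mathcal D_n$.

\begin{lemma}\label{lem:square}
Let $n\geq0$, $\psi\in\mathcal D_n$ and $1<p<\infty$. Then
\begin{itemize}
\item[\rm(i)] $\|(U^n_t[\psi]f)_{t>0}\|_{L^p(\HH)}\lesssim\|f\|_p$;
\item[\rm(ii)] for $F\in L^p(\HH)$, the functions $\Lambda_\varepsilon F=\int_\varepsilon^\infty U^n_t[\psi]F^t\,\frac{dt}t$ converge almost everywhere as $\varepsilon\to0$, and $\|\sup_{\varepsilon>0}|\Lambda_\varepsilon F|\|_p\lesssim\|F\|_{L^p(\HH)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Theta_t=U^n_t[\psi]$. Its kernel $L^t(x,y)$ is a Lipschitz function, and
\begin{equation}\label{kernel}
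|L^t(x,y)|+t|\nabla_{x,y}L^t(x,y)|\lesssim t^{-d}\chi_{\{|x-y|<t\}}.
\end{equation}

We first prove (i) for $p=2$, by induction on $n$. If $n=0$, then $\Theta_t1=0$. If $n\geq1$, write $\psi=\sum_{j=1}^d\partial_j\psi^{(j)}$ with $\psi^{(j)}\in\mathcal D_{n-1}$. An integration by parts gives
$$\Theta_t1=-n\sum_{j=1}^dU^{n-1}_t[\psi^{(j)}](\partial_ja).$$
On a ball $B$ of radius $r>t$, the right side is unchanged if $\partial_ja$ is replaced by $\chi_{2B}\partial_ja$, where $2B$ is the concentric ball of radius $2r$. So the induction hypothesis yields
\begin{equation}\label{carleson}
\int_0^r\int_B|\Theta_t1(x)|^2dx\,\frac{dt}t\lesssim\|\chi_{2B}\nabla a\|_2^2\lesssim|B|.
\end{equation}
In either case, decompose
\begin{align*}
\Theta_tf(x)&=P_tf(x)\,\Theta_t1(x)+\int L^t(x,y)\big(P_tf(y)-P_tf(x)\big)dy+\Theta_t(f-P_tf)(x)\\
&=:{\rm D}_1^t(x)+{\rm D}_2^t(x)+{\rm D}_3^t(x).
\end{align*}
By \eqref{carleson} and (A), $\|{\rm D}_1\|_{L^2(\HH)}\lesssim\|f\|_2$. By \eqref{kernel},
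$$\|{\rm D}_2^t\|_2\lesssim\sup_{|z|\le t}\|P_tf(\cdot-z)-P_tf\|_2\le t\|\nabla P_tf\|_2.$$
Next, $f-P_tf=t\,{\rm div}\,v^t$, where $\widehat{v^t}(\xi)=-i\xi\,\frac{1-e^{-t|\xi|}}{t|\xi|^2}\widehat f(\xi)$. Moving the divergence onto $L^t$ and using \eqref{kernel}, we get $\|{\rm D}_3^t\|_2\lesssim\|v^t\|_2$. Thus, by Plancherel's theorem,
$$\|{\rm D}_2+{\rm D}_3\|_{L^2(\HH)}^2\lesssim\int_{\R^d}\int_0^\infty\min\Big\{t|\xi|,\frac1{t|\xi|}\Big\}^2\frac{dt}t\,|\widehat f(\xi)|^2d\xi\lesssim\|f\|_2^2.$$
This closes the induction. Squaring \eqref{kernel} and integrating in $t$ shows that the $\HH$-valued kernel $L=(L^t)_{t>0}$ satisfies the conditions in (B). So (i) holds for all $p$.

For (ii), apply (B) to the transpose of $f\mapsto((-1)^nU^n_t[\widetilde\psi]f)_{t>0}$. By (i) this transpose is bounded from $L^2(\HH)$ to $L^2(\R^d)$, and its kernel is $L(x,y)$, acting as a functional on $\HH$. Since $L^t(x,y)=0$ for $t\le|x-y|$, the Cauchy--Schwarz inequality in $t$ and \eqref{kernel} give
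\begin{align*}
\Big|\Lambda_\varepsilon F(x)-\int_{|x-y|>\varepsilon}L(x,y)F(y)\,dy\Big|
&=\Big|\int_{|x-y|\le\varepsilon}\int_\varepsilon^\infty L^t(x,y)F^t(y)\frac{dt}t\,dy\Big|\\
&\lesssim\varepsilon^{-d}\int_{|x-y|\le\varepsilon}\|F(y)\|_\HH\,dy\lesssim M(\|F\|_\HH)(x).
\end{align*}
The maximal inequality in (ii) follows. It implies the almost everywhere convergence, because $\Lambda_\varepsilon F$ is eventually constant when $F^t=0$ for small $t$, and such $F$ are dense in $L^p(\HH)$.
\end{proof}

We now combine the two lemmas. Put
$$U^*[\nu]f(x)=\sup_{0<\varepsilon<\tau<\infty}\Big|\int_\varepsilon^\tau U^k_t[\nu]f(x)\frac{dt}t\Big|.$$

\begin{theorem}\label{thm:transfer}
Let $\psi\in\mathcal D_k$, $1<p<\infty$ and $R\geq1$. Let $\nu\in L^1(\R^d)$ be supported in $\{|x|\le R\}$, with $N_p(\nu)<\infty$. Then for $f\in C_0^\infty(\R^d)$,
$$\|U^*[\psi*\nu*\psi]f\|_p\lesssim R^kN_p(\nu)\|f\|_p,$$
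and $\int_\varepsilon^1U^k_t[\psi*\nu*\psi]f\,\frac{dt}t$ converges almost everywhere as $\varepsilon\to0$.
\end{theorem}

\begin{proof}
We have $(\psi*\nu*\psi)_t(x-y)=\iint\psi_t(x-u)\nu_t(u-v)\psi_t(v-y)\,du\,dv$. Expanding the $k$-th power of
$$a(x)-a(y)=\big(a(x)-a(u)\big)+\big(a(u)-a(v)\big)+\big(a(v)-a(y)\big),$$
we obtain
$$U^k_t[\psi*\nu*\psi]f=\sum_{n_1+n_2+n_3=k}\frac{k!}{n_1!\,n_2!\,n_3!}\,U^{n_1}_t[\psi]\,U^{n_2}_t[\nu]\,U^{n_3}_t[\psi]f.$$
By Lemmas \ref{lem:conj} and \ref{lem:square}(i), the family $F^t=U^{n_2}_t[\nu]U^{n_3}_t[\psi]f$ satisfies $\|F\|_{L^p(\HH)}\lesssim R^kN_p(\nu)\|f\|_p$. Both assertions now follow from Lemma \ref{lem:square}(ii) with $n=n_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: $L^p(\R^d)$ boundedness}

We first fix the two functions used to decompose the kernel. Since monomials are linearly independent on $(1/2,1)$, there is $\eta\in C_0^\infty((1/2,1))$ such that
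$$\int\eta(u)u^k\,du=1,\qquad\int\eta(u)u^m\,du=0\quad\text{for all integers $m\neq k$ with $0\le m\le k\beta$}.$$
Set
$$\mu(x)=\Omega(x)|x|^{1-d}\eta(|x|).$$
Then $\mu$ is integrable and supported in $\{1/2\le|x|\le1\}$, and
\begin{equation}\label{mumoments}
\int_{\R^d}\mu(x)x^\gamma dx=\int_{S^{d-1}}\Omega(\theta)\theta^\gamma d\theta\int\eta(u)u^{|\gamma|}du=0,\qquad|\gamma|\le k\beta.
\end{equation}
Indeed, the first factor vanishes if $|\gamma|=k$, and the second vanishes otherwise.

Next, take a nonzero radial $\phi\in C_0^\infty(B(0,1))$ with $\widehat\phi\geq0$, for instance the convolution square of a real radial function of small support. Let $\psi=c(-\Delta)^k\phi$, where $c>0$ is chosen so that
$$\int_0^\infty\widehat\psi(s\xi)^3\,\frac{ds}s=1,\qquad\xi\ne0.$$
Since $2k\geq k+1$, we have $\psi\in\mathcal D_k$.

We also need the maximal operator
$$M_\Omega g(x)=\sup_{t>0}t^{-d}\int_{|y|\le t}\big(|\Omega(y)|+|\Omega(-y)|\big)|g(x-y)|\,dy.$$
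It is bounded on $L^q(\R^d)$ for $1<q<\infty$, by polar coordinates, Minkowski's inequality and the one-dimensional maximal theorem.

\begin{lemma}\label{lem:conv}
Let $1<p<\infty$ and $0<\alpha<2/\max\{p,p'\}$. Then for all $r>0$,
$$N_p(\mu_r*\psi)\lesssim\min\Big\{r^k,\frac1{\log(2+r)}\Big\}^{\alpha\beta}.$$
\end{lemma}

\begin{proof}
Put $\nu=\mu_r*\psi$. We claim that
\begin{equation}\label{fourier}
|\widehat\mu(\xi)|\lesssim\min\big\{|\xi|^{k\beta},\,\log^{-\beta}(2+|\xi|)\big\}.
\end{equation}
The first bound follows from \eqref{mumoments} and Taylor's formula if $|\xi|\le1$, and is trivial otherwise. For the second, note that $\widehat\mu(\xi)=\int_{S^{d-1}}\Omega(\theta)\widehat\eta(\theta\cdot\xi)d\theta$ and that, with $\zeta=\xi/|\xi|$,
$$\log(2+|\xi|)\le\log(2+|\theta\cdot\xi|)+\log\frac1{|\theta\cdot\zeta|}.$$
As $\widehat\eta(u)\log^\beta(2+|u|)$ is bounded, \eqref{gs} gives \eqref{fourier}.

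Similarly, $\log(2+r)\le\log(2+r|\xi|)+\log(1+|\xi|^{-1})$. The functions $\widehat\psi(\xi)|\xi|^{k\beta}$ and $\widehat\psi(\xi)\log^\beta(1+|\xi|^{-1})$ are bounded, since $\widehat\psi$ is a Schwartz function vanishing at the origin. By Plancherel's theorem and \eqref{fourier},
\begin{equation}\label{N2}
N_2(\nu)\le\sup_\xi|\widehat\mu(r\xi)\widehat\psi(\xi)|\lesssim\min\big\{r^{k\beta},\,\log^{-\beta}(2+r)\big\}.
\end{equation}

Now let $2<q<\infty$ and $w\geq0$. Uniformly in $r$ and $t$, we have $|\nu_t*F^t|^2\lesssim|\nu_t|*|F^t|^2$ and $|\widetilde\nu_t|*w\lesssim M_\Omega Mw$. Hence
$$\int_{\R^d}\int_0^\infty|\nu_t*F^t|^2\,\frac{dt}t\,w\,dx\lesssim\int_{\R^d}\|F\|_\HH^2\,M_\Omega Mw\,dx\lesssim\|F\|_{L^q(\HH)}^2\|w\|_{(q/2)'},$$
so that $N_q(\nu)\lesssim1$. The same argument applies to $\widetilde\nu$, and duality extends the bound $N_q(\nu)\lesssim1$ to $1<q<2$. The condition on $\alpha$ means that $\frac1p=\frac\alpha2+\frac{1-\alpha}q$ for some $q\in(1,\infty)$. The lemma therefore follows from \eqref{N2} and the Riesz--Thorin theorem for $\HH$-valued functions.
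\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Psi=\psi*\psi*\psi$. We use Calder\'on's reproducing formula in $L^1$. The identities
$$\widehat\Phi(\xi)=1-\int_0^1\widehat\Psi(s\xi)\frac{ds}s=\int_1^\infty\widehat\Psi(s\xi)\frac{ds}s,\qquad\xi\neq0,$$
define a Schwartz function $\Phi$ with integral one. Since $\mu$ has integral zero,
$$\int_\delta^{1/\delta}\mu*\Psi_{1/r}\,\frac{dr}r=\mu*\Phi_\delta-\mu*\Phi_{1/\delta}\longrightarrow\mu\quad\text{in $L^1(\R^d)$ as $\delta\to0$}.$$
Let $f\in C_0^\infty(\R^d)$. For fixed $x$ and $0<\varepsilon<\tau<\infty$, the functional $\nu\mapsto\int_\varepsilon^\tau U^k_t[\nu]f(x)\frac{dt}t$ is continuous in the $L^1$ norm, because $(a(x)-a)^kf$ is bounded. Also, $U^k_t[\mu*\Psi_{1/r}]=r^{-k}U^k_{t/r}[\mu_r*\Psi]$. Therefore
\begin{equation}\label{decomp}
\int_\varepsilon^\tau U^k_t[\mu]f(x)\frac{dt}t=\int_0^\infty r^{-k}\int_{\varepsilon/r}^{\tau/r}U^k_t[\mu_r*\Psi]f(x)\,\frac{dt}t\,\frac{dr}r,
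\end{equation}
and so
$$U^*[\mu]f\le G:=\int_0^\infty r^{-k}\,U^*[\mu_r*\Psi]f\,\frac{dr}r.$$

The hypothesis on $p$ says that $\max\{p,p'\}<2\beta$, so we can choose $\alpha$ in Lemma \ref{lem:conv} with $\alpha\beta>1$. Theorem \ref{thm:transfer}, with $\nu=\mu_r*\psi$ and $R=1+r$, then gives
\begin{equation}\label{sum}
\|G\|_p\lesssim\|f\|_p\int_0^\infty\Big(\frac{1+r}r\Big)^k\min\Big\{r^k,\frac1{\log(2+r)}\Big\}^{\alpha\beta}\frac{dr}r\lesssim\|f\|_p.
\end{equation}
By the same theorem and Fubini's theorem, for almost every $x$ the inner integral in \eqref{decomp} converges as $\varepsilon\to0$ for almost every $r$. Since $G<\infty$ almost everywhere, dominated convergence shows that the left side of \eqref{decomp} converges almost everywhere as $\varepsilon\to0$.

It remains to compare with the sharp truncations. Let $K(x)=\Omega(x)|x|^{-d-k}$ and $h(s)=\int_0^s\eta(u)u^kdu$, so that $h=0$ on $[0,1/2]$ and $h=1$ on $[1,\infty)$. Put $\rho(x)=K(x)h(|x|)\chi_{\{|x|\le1\}}$. The substitution $u=|x|/t$ gives
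$$\int_\varepsilon^\infty t^{-k}\mu_t(x)\frac{dt}t=K(x)\,h(|x|/\varepsilon)=K(x)\chi_{\{|x|>\varepsilon\}}+\varepsilon^{-k}\rho_\varepsilon(x),$$
and hence
$$T^\varepsilon_{\Omega,a;k}f(x)=\int_\varepsilon^\infty U^k_t[\mu]f(x)\frac{dt}t-U^k_\varepsilon[\rho]f(x).$$
For fixed $x$ the integrand vanishes for large $t$. So the first term is bounded by $G(x)$ and converges almost everywhere as $\varepsilon\to0$. The second term satisfies $|U^k_\varepsilon[\rho]f|\lesssim M_\Omega f$. At every point $x$ where $a$ is differentiable, and thus almost everywhere by Rademacher's theorem, dominated convergence and \eqref{moment} give
$$\lim_{\varepsilon\to0}U^k_\varepsilon[\rho]f(x)=f(x)\int_{\R^d}\rho(z)\Big(\sum_{j=1}^dz_j\partial_ja(x)\Big)^kdz=0.$$
Thus the principal value exists almost everywhere, and $\sup_{\varepsilon>0}|T^\varepsilon_{\Omega,a;k}f|\lesssim G+M_\Omega f$. Together with \eqref{sum}, this proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:cht}.
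\end{proof}

\begin{remark}
Condition \eqref{gs} was used only for the logarithmic bound in \eqref{fourier}. Theorem \ref{thm:main} therefore holds for every $\Omega\in L^1(S^{d-1})$ that satisfies \eqref{moment} and that bound. For $T_\Omega$ in the plane, the range of $p$ obtained in \cite{cfhr2} is larger than the one considered here. We do not address whether that larger range is valid for $T_{\Omega,a;k}$.
\end{remark}

\end{document}
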